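# A short proof of the structure theorem for covariant finitely correlated states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Roon and Schenker says that a translation covariant family of states on a spin chain has finite correlation rank if and only if it factors through a continuous bundle of finite-dimensional spaces. We give a short proof that uses no bundle theory: all fibres lie in one fixed space, on which the transfer operators do not depend on the disorder. The proof works for every one-site C\*-algebra. It gives a Banach bundle, with continuous norm, whenever that algebra is finite-dimensional. We show that this last refinement is false for every infinite-dimensional algebra. We also give short proofs of the three companion theorems, on density and on the disordered AKLT chain.

## 1. The theorem, and what is new

### Setting

Let $\mathcal A$ be a unital C\*-algebra. For $I\subset\mathbb Z$, let $\mathcal A_I$ be the minimal tensor product of copies of $\mathcal A$ indexed by $I$. Write $a^{(j)}$ for $a\in\mathcal A$ placed at site $j$, and let $\tau$ be the shift $a^{(j)}\mapsto a^{(j+1)}$.

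Let $\vartheta$ be a homeomorphism of a compact Hausdorff space $\Omega$. A *covariant state* is a weak\*-continuous family $(\psi_\omega)_{\omega\in\Omega}$ of states on $\mathcal A_{\mathbb Z}$ with $\psi_\omega\circ\tau=\psi_{\vartheta\omega}$. It is *locally norm continuous* if $\omega\mapsto\psi_\omega|_{\mathcal A_I}$ is norm continuous for each finite $I$. This is automatic when $\dim\mathcal A<\infty$.

Put $\mathcal L=\mathcal A_{(-\infty,0]}$ and $\mathcal R=\mathcal A_{[1,\infty)}$. Let $r(\omega)$ be the rank of the bilinear form $(c,b)\mapsto\psi_\omega(cb)$ on $\mathcal L\times\mathcal R$. Since row rank equals column rank,
$$r(\omega)=\dim\{\psi_\omega(c\,\cdot)\in\mathcal R^*:c\in\mathcal L\}=\dim\{\psi_\omega(\cdot\,b)\in\mathcal L^*:b\in\mathcal R\}$$
in $\mathbb N\cup\{\infty\}$. Moving the cut only replaces $\omega$ by some $\vartheta^k\omega$.

A *realization* (a "transfer apparatus" in [RS]) consists of finite-dimensional spaces $B_\omega$, vectors $e(\omega)\in B_\omega$, functionals $\varrho_\omega\in B_\omega^*$, and linear maps $E_{a,\omega}:B_\omega\to B_{\vartheta^{-1}\omega}$ depending linearly on $a\in\mathcal A$, such that
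$$\psi_\omega\big(a_m^{(m)}\cdots a_n^{(n)}\big)=\varrho_{\vartheta^{m-1}\omega}\,E_{a_m,\vartheta^m\omega}\cdots E_{a_n,\vartheta^n\omega}\,e(\vartheta^n\omega).\tag{1}$$
It is *normalized* if
$$\varrho_\omega(e(\omega))=1,\qquad E_{1,\omega}e(\omega)=e(\vartheta^{-1}\omega),\qquad \varrho_{\vartheta^{-1}\omega}E_{1,\omega}=\varrho_\omega .$$

Suppose the fibres are normed and $B=\bigsqcup_\omega B_\omega$ has a topology. Then $B$ is a *Banach bundle* [FD] if the following hold.

- **(B1)** $B$ is Hausdorff, and the projection $p:B\to\Omega$ is continuous and open.
- **(B2)** Fibrewise addition and scalar multiplication are continuous.
- **(B3)** Every neighbourhood of $0\in B_\omega$ contains a set $\{v:p(v)\in U,\ \|v\|<\delta\}$ with $U\ni\omega$ open and $\delta>0$.
- **(B4)** The norm is continuous on $B$.

A realization is *continuous* if $e:\Omega\to B$, $\varrho:B\to\mathbb C$ and every $E_a:B\to B$ are continuous.

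### Results

**Theorem 1.** Let $\mathcal A$ be any unital C\*-algebra and $\psi$ a covariant state.

1. The rank $r(\omega)$ is finite for all $\omega$ if and only if $\psi$ has a realization.
2. In that case $\psi$ has a normalized realization with the least possible dimensions, $\dim B_\omega=r(\omega)\ge1$. It is continuous on a bundle that satisfies (B1)–(B3) and has lower semicontinuous norm. Moreover $\|e(\omega)\|=\|\varrho_\omega\|=1$ and $\|E_{a,\omega}\|\le\|a\|$.
3. If in addition $\dim\mathcal A<\infty$, or more generally if $\psi$ is locally norm continuous, the same realization is continuous on a Banach bundle. There $\|e(\omega)\|=\|\varrho_\omega\|=1$ and $\|E_{a,\omega}\|\le2\|a\|$.

Given a $\vartheta$-invariant Borel probability measure, the same holds with "almost all $\omega$" in place of "all $\omega$" and with realizations over an invariant set of full measure.

**Theorem 2.** For every infinite-dimensional $\mathcal A$ there are $(\Omega,\vartheta)$ and a covariant state with $r\le2$ that has no continuous realization on any Banach bundle. If $\mathcal A$ is separable, $\Omega$ can be taken metrizable with an ergodic invariant measure of full support.

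### Previous work

For a single translation invariant state, part 1 is due to Fannes, Nachtergaele and Werner [FNW, Proposition 2.1]. It is a form of the Hankel rank theorem for weighted automata [F].

The covariant theorem is the main result of Roon and Schenker [RS], and I know of no other proof. They state it in two forms.

- The form in their introduction asserts the equivalence, together with a topology that makes the realization continuous. Parts 1 and 2 prove this in full generality.
- The form in their §3.2 asserts a Banach bundle for every $\mathcal A$. **In that generality it is false**, by Theorem 2. Part 3 proves it for exactly those algebras for which it is true, including all ordinary spin chains.

The argument in [RS] uses quotients of $\mathcal R$ that vary with $\omega$. It needs an equicontinuity lemma, a comparison of two norms, the Fell–Doran existence theorem, a Stone–Weierstrass theorem for bundles, continuity criteria for bundle maps and, for the converse, a minimality theorem. The equicontinuity lemma fails already for $\mathcal A=\mathbb C^2$ (see §3.1), so part 3 also repairs the finite-dimensional case.

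### What is new

The proof in §2 uses none of that machinery. Its algebra is the classical shift realization. The new point is that one ambient space serves all $\omega$ at once, so the bundle simply inherits a subspace topology. Continuity of the norm then comes from discounting distant sites. Weighted norms of this kind appear in the theory of coupled map lattices [FR]. The converse is a determinant argument.

Section 2 is the entire proof of Theorem 1, and §3 proves Theorem 2. Sections 4 and 5 prove the other three theorems in the introduction of [RS].

## 2. Proof of Theorem 1

**Step 1: a realization bounds the rank.** Suppose that for elementary tensors $c\in\mathcal L$ and $b\in\mathcal R$ we have
$$\psi_\omega(cb)=\lambda_c(v_b),\qquad v_b\in W,\quad\lambda_c\in W^*,\quad\dim W=d<\infty.\tag{2}$$
Then $\det[\psi_\omega(c_ib_j)]_{i,j=0}^d=0$ for elementary tensors $c_i,b_j$. The determinant is linear and continuous in each $c_i$ and each $b_j$, so it vanishes identically. Hence $r(\omega)\le d$.

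Splitting (1) between sites $0$ and $1$ gives (2) with $W=B_\omega$. So every realization has $\dim B_\omega\ge r(\omega)$.

**Step 2: finite rank gives a realization.** For $b\in\mathcal R$ put $\sigma_b(\omega)=\psi_\omega(\cdot\,b)\in\mathcal L^*$, and let
$$B_\omega=\{\sigma_b(\omega):b\in\mathcal R\},\qquad e(\omega)=\sigma_1(\omega).$$
Then $\dim B_\omega=r(\omega)$. On all of $\mathcal L^*$ define
$$\varrho(f)=f(1),\qquad (E_af)(c)=f\big(\tau^{-1}(c)\,a^{(0)}\big).$$
These maps do not depend on $\omega$. Covariance gives $\psi_\omega(\tau^{-1}(c)a^{(0)}b)=\psi_{\vartheta^{-1}\omega}(c\,a^{(1)}\tau(b))$, that is,
$$E_a\sigma_b(\omega)=\sigma_{a^{(1)}\tau(b)}(\vartheta^{-1}\omega).\tag{3}$$
So $E_a$ maps $B_\omega$ into $B_{\vartheta^{-1}\omega}$. Let $E_{a,\omega}$ and $\varrho_\omega$ be the restrictions of $E_a$ and $\varrho$ to $B_\omega$. Iterating (3),
$$E_{a_m}\cdots E_{a_n}e(\vartheta^n\omega)=\sigma_b(\vartheta^{m-1}\omega),\qquad b=a_m^{(1)}\cdots a_n^{(n-m+1)}.$$
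Applying $\varrho$ gives $\psi_{\vartheta^{m-1}\omega}(b)=\psi_\omega(\tau^{m-1}b)$, which proves (1). The normalization identities follow from (3) and the definitions. This proves part 1.

**Step 3: the topology.** Take any Hausdorff vector space topology on $\mathcal L^*$ such that
$$\varrho,\ \text{ every }E_a,\ \text{ and every }\sigma_b:\Omega\to\mathcal L^*\ \text{ are continuous.}\tag{4}$$
Give $B=\{(\omega,f):f\in B_\omega\}$ the subspace topology from $\Omega\times\mathcal L^*$.

Then $B$ is Hausdorff, and $p$, the vector operations and the realization are continuous, being restrictions of continuous maps. The map $p$ is open because every point of $B$ lies on a continuous section $\omega\mapsto(\omega,\sigma_b(\omega))$. Thus (B1) and (B2) hold. By the definition of the product topology, (B3) holds for any norm on $\mathcal L^*$ whose topology is at least as fine as the chosen one.

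The weak\* topology satisfies (4). The dual norm is finer and is weak\* lower semicontinuous. For this norm $\|e(\omega)\|=\|\varrho_\omega\|=1$ and $\|E_a\|\le\|a\|$. This proves part 2.

**Step 4: a continuous norm.** Let $\mathcal L_n=\mathcal A_{(-n,0]}$, with $\mathcal L_0=\mathbb C1$. Give $\mathcal L^*$ the topology of the norm
$$\|f\|_w=\sup_{n\ge0}\,2^{-n}\,\big\|f|_{\mathcal L_n}\big\|.$$
We check (4). Clearly $|\varrho(f)|\le\|f\|_w$ and $\|e(\omega)\|_w=1$. The map $c\mapsto\tau^{-1}(c)a^{(0)}$ sends $\mathcal L_n$ into $\mathcal L_{n+1}$, so $\|E_af\|_w\le2\|a\|\,\|f\|_w$.

For $b\in\mathcal A_{[1,k]}$ and any $N$, treating $n\le N$ and $n>N$ separately gives
$$\|\sigma_b(\omega)-\sigma_b(\omega')\|_w\le\|b\|\max\Big\{\big\|(\psi_\omega-\psi_{\omega'})|_{\mathcal A_{(-N,k]}}\big\|,\ 2^{-N}\Big\}.$$
So if $\psi$ is locally norm continuous, $\sigma_b$ is continuous for local $b$. Since $\|\sigma_b(\omega)\|_w\le\|b\|$, uniform approximation extends this to all $b\in\mathcal R$.

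Step 3 now gives (B1)–(B3) and continuity of the realization. Axiom (B4) holds because a norm is continuous in its own topology. This proves part 3.

**The almost sure version.** Each set $\{r\le d\}$ is closed, being defined by the vanishing of the determinants in Step 1. So $\Omega_0=\bigcap_{k\in\mathbb Z}\vartheta^k\{r<\infty\}$ is an invariant Borel set, and it has full measure if $r<\infty$ almost surely. Steps 1–4 never use compactness, so they apply over any invariant subset, in particular over $\Omega_0$. ∎

## 3. Sharpness

### 3.1 Why the weights are needed

Lemma 3.9 of [RS] asserts that the unweighted norm $\omega\mapsto\|\sigma_b(\omega)\|$ is continuous. Its proof estimates a difference of two states as though it were a positive functional.

For a counterexample, take $\mathcal A=C(\{\pm1\})$ with spin variables $z_j$. Let $\Omega=\mathbb N\cup\{\infty\}$ and $\vartheta=\mathrm{id}$. Let $\psi_n$ be the uniform measure on $n$-periodic sequences, and let $\psi_\infty$ be fair coin tossing. These agree on any $n$ consecutive sites, so $\psi$ is a covariant state. Its ranks satisfy $r(n)\le2^n$ and $r(\infty)=1$.

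Now $\psi_n(z_{1-n}z_1)=1$, so $\|\sigma_{z_1}(n)\|=1$ for every $n$, whereas $\sigma_{z_1}(\infty)=0$. The quotient norm of $z_1$ used in [RS] has the same jump.

### 3.2 Proof of Theorem 2

Let $\Sigma$ be the state space of $\mathcal A$, with the weak\* topology. Let $K$ be the set of states on $\mathcal A\otimes\mathcal A$ that are convex combinations of two product states. It is weak\* compact, being a continuous image of $[0,1]\times\Sigma^4$. Put
$$\Omega=K^{\mathbb Z}\times\mathbb Z/2,\qquad\vartheta\big((\chi_j)_j,\epsilon\big)=\big((\chi_{j+1})_j,\epsilon-1\big).$$
Let $\psi_\omega$ be the product state that equals $\chi_j$ on the sites $\{j,j+1\}$ for each $j\equiv\epsilon \pmod 2$. This is a covariant state, and $r\le2$ by Step 1.

If $\mathcal A$ is separable, $K$ is metrizable and has a probability measure $\mu$ of full support. The product of $\mu^{\mathbb Z}$ with the uniform measure on $\mathbb Z/2$ has full support. It is ergodic, as the product of a mixing system and an ergodic one.

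Suppose $\psi$ has a continuous realization on a Banach bundle. Identify $\chi\in K$ with the point $((\dots,\chi,\chi,\dots),0)$ of $\Omega$. For $a,b\in\mathcal A$, formula (1) gives
$$\chi(a\otimes b)=\varrho E_a\big(v_b(\chi)\big),\qquad v_b(\omega):=E_{b,\vartheta\omega}\,e(\vartheta\omega)\in B_\omega .$$
The open set $\{v\in B:|\varrho E_av|<1\}$ contains every zero vector. By (B3) and compactness, it contains $\{\|v\|<\delta_a\}$ for some $\delta_a>0$. Hence $|\chi(a\otimes b)|\le\delta_a^{-1}\|v_b(\chi)\|$.

Apply the uniform boundedness principle to the functionals $\chi(\cdot\otimes b)/\|v_b(\chi)\|$ with $v_b(\chi)\ne0$. It gives a constant $C$ such that
$$\|\chi(\cdot\otimes b)\|\le C\,\|v_b(\chi)\|\qquad(\chi\in K,\ b\in\mathcal A).\tag{5}$$
When $v_b(\chi)=0$, both sides vanish.

Choose linearly independent states $\beta_1,\beta_2,\dots$ and put $\beta=\sum_k2^{-k}\beta_k$. Fix $\alpha\in\Sigma$. The kernel of $b\mapsto v_b(\alpha\otimes\beta)$ has finite codimension, so the $\beta_k$ cannot all vanish on it. Choose $k$ and an element $b$ of this kernel with $\beta_k(b)\ne0$. By (5), $\beta(b)=0$.

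For $\alpha'\in\Sigma$ let
$$\chi_{\alpha'}=2^{-k}\alpha'\otimes\beta_k+\alpha\otimes(\beta-2^{-k}\beta_k)\in K.$$
If $\alpha'\to\alpha$ weak\*, then $\chi_{\alpha'}\to\alpha\otimes\beta$. So (5) and (B4) give
$$2^{-k}|\beta_k(b)|\,\|\alpha'-\alpha\|=\|\chi_{\alpha'}(\cdot\otimes b)\|\le C\|v_b(\chi_{\alpha'})\|\longrightarrow0.$$
Since $\alpha$ was arbitrary, the weak\* and norm topologies agree on $\Sigma$, and $\Sigma$ is norm compact. Every functional of norm at most $1$ is a linear combination of four states with coefficients of modulus at most $1$. So the unit ball of $\mathcal A^*$ is norm compact, contradicting $\dim\mathcal A=\infty$. ∎

## 4. Density

**Theorem 3.** Let $\mathcal A$ be any unital C\*-algebra, $\psi$ a covariant state, $F\subset\mathcal A_{\mathbb Z}$ a finite set, and $\varepsilon>0$. There is a locally norm continuous covariant state $\phi$, of finite rank everywhere, such that $|\phi_\omega(x)-\psi_\omega(x)|<\varepsilon$ for all $x\in F$ and $\omega\in\Omega$.

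By Theorem 1(3), $\phi$ has a Banach bundle realization. The proof uses the block averaging of [FNW, Proposition 2.6], as [RS] does. We first approximate the block state, because in infinite dimensions it can have infinite rank across a cut inside the block.

*Proof.* By approximation and scaling, assume $F$ lies in the unit ball of $\mathcal A_J$, where $J$ is an interval of $\ell$ sites. Take $N>\max(\ell,4\ell/\varepsilon)$ and put
$$D=\{\tau^{-k}x:x\in F,\ J\subset(k,k+N]\}\subset\mathcal A_{[1,N]}.$$

Represent $\mathcal A$ faithfully and unitally on a Hilbert space $\mathcal H$. Let $Q$ be the convex hull of the vector states of $\mathcal A_{[1,N]}$ given by unit vectors in the *algebraic* tensor power of $\mathcal H$. Each element of $Q$ is a finite sum of product functionals. For self-adjoint $x$ we have $\sup_{\chi\in Q}\chi(x)=\max\operatorname{spec}x$. So $Q$ is weak\* dense in the state space, by Hahn–Banach.

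The open sets $\{\omega:|\psi_\omega(d)-\chi(d)|<\varepsilon/2\ \text{for all }d\in D\}$, for $\chi\in Q$, therefore cover $\Omega$. A finite partition of unity $(g_i)$ subordinate to this cover gives states $\chi_\omega=\sum_ig_i(\omega)\chi_i\in Q$. They are norm continuous in $\omega$ and within $\varepsilon/2$ of $\psi_\omega$ on $D$.

For $j\in\mathbb Z/N$, let $\phi^j_\omega$ be the product state equal to $\chi_{\vartheta^k\omega}\circ\tau^{-k}$ on each block $(k,k+N]$ with $k\equiv j$. It is locally norm continuous. At most one block straddles the cut, so it has finite rank by Step 1.

Since $\phi^j_\omega\circ\tau=\phi^{j-1}_{\vartheta\omega}$, the average $\phi=N^{-1}\sum_j\phi^j$ is covariant. For all but at most $\ell$ values of $j$, the interval $J$ lies in one block, and then $|\phi^j_\omega(x)-\psi_\omega(x)|<\varepsilon/2$ for $x\in F$. The total error is at most $\varepsilon/2+2\ell/N<\varepsilon$. ∎

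## 5. The disordered AKLT chain

Let $(\omega_j)_{j\in\mathbb Z}$ be i.i.d. in $(0,\pi/4]$, with $\mathbb P(\omega_0<\delta)>0$ for every $\delta>0$. Put $c_j=\cos\omega_j$, $s_j=\sin\omega_j$ and $q_j=\cos2\omega_j\in[0,1)$. Define isometries $V_j:\mathbb C^2\to\mathbb C^3\otimes\mathbb C^2$ by
$$V_j|{\uparrow}\rangle=c_j|{+},{\downarrow}\rangle-s_j|0,{\uparrow}\rangle,\qquad V_j|{\downarrow}\rangle=s_j|0,{\downarrow}\rangle-c_j|{-},{\uparrow}\rangle.$$
Composing them along an interval $I$ gives an isometry $V_I:\mathbb C^2\to(\mathbb C^3)^{\otimes I}\otimes\mathbb C^2$. Write $\operatorname{tr}$ for the normalized trace. With $\mathcal A=M_3$, the state $\nu=\nu_\omega$ of [RS] is
$$\nu(a)=\operatorname{tr}E^I_a(1),\qquad E^I_a(y)=V_I^*(a\otimes y)V_I\qquad(a\in\mathcal A_I).$$
The twist operator is
$$T_L=\prod_{j=-L}^{L+1}e^{-i\theta_jS^z_j},\qquad\theta_j=\frac{2\pi(j+L)}{2L+1}.$$

We use one standard fact about dynamics [BR, §§5.3 and 6.2]. Suppose $\nu$ is a ground state of a uniformly bounded finite-range interaction $(g_j)$, and let $\Xi$ be its GNS vector. Then the GNS Hamiltonian $H\ge0$ is the closure of the operator $a\Xi\mapsto\sum_j[g_j,a]\Xi$, defined for local $a$.

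**Theorem 4.** Almost surely the following hold.

1. For a deterministic $\mu>0$ and finite random constants $C_i$,
$$|\nu(ab)-\nu(a)\nu(b)|\le C_ie^{-\mu\ell}\|a\|\|b\|\qquad\big(a\in\mathcal A_{(-\infty,i]},\ b\in\mathcal A_{[i+\ell,\infty)},\ \ell\ge1\big).$$
Nevertheless, $\sup_i|\nu(S^z_iS^z_{i+\ell})|=1$ for every $\ell\ge1$.
2. The state $\nu$ is pure. It is the unique zero-energy state of a covariant nearest-neighbour interaction of projections $h_j$, whose GNS Hamiltonian has kernel $\mathbb C\Xi$.
3. For every uniformly bounded finite-range interaction having $\nu$ as a ground state, $\inf\operatorname{spec}(H|_{\Xi^\perp})=0$. In particular, for $(h_j)$ the spectrum accumulates at $0$.
4. The state $\nu$ is time-reversal invariant, and $\nu(T_L)=-1+O(1/L)$.

Part 2 follows the strategy of [FNW, §5], which [EMRS] extends to general injective ergodic matrix product states. Part 3 uses the double commutator of [HL] in place of the exponential clustering theorem. In part 4, a two-term recursion replaces the large deviation analysis of [RS] and adds a rate. Moving the twist to the bond space is a known device, used in [J] for translation invariant states. The rate $1/L$ is known for gapped states [T].

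*Proof.* **Part 1.** Let $Z=\operatorname{diag}(1,-1)$, $\Phi_I=E^I_1$ and $\Phi_j=\Phi_{\{j\}}$. Directly from the definition of $V_j$,
$$\Phi_j1=1,\qquad\Phi_jZ=-q_jZ,\qquad E^{\{j\}}_{S^z}(1)=c_j^2Z,\qquad E^{\{j\}}_{S^z}(Z)=-c_j^2\,1,$$
and $\Phi_j$ multiplies off-diagonal matrices by $-s_j^2$. Comparing with the Hilbert–Schmidt norm gives
$$\|\Phi_Iy-\operatorname{tr}(y)1\|\le2\kappa_I\|y\|,\qquad\kappa_I=\prod_{j\in I}\max(q_j,s_j^2).\tag{6}$$
Each factor lies in $[1/3,1)$. By the strong law of large numbers, $\kappa_I$ decays exponentially at a deterministic rate when $I$ grows with one endpoint fixed. If local observables $a$ and $b$ lie on opposite sides of $I$, then (6) gives $|\nu(ab)-\nu(a)\nu(b)|\le2\kappa_I\|a\|\|b\|$. This proves the first claim.

The same formulas give $\nu(S^z_j)=0$ and, for $i<j$,
$$(-1)^{j-i}\nu(S^z_iS^z_j)=c_i^2c_j^2\prod_{i<k<j}q_k\ \ge\ \prod_{i\le k\le j}q_k.\tag{7}$$
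The lower bound also holds for $i=j$, because $\nu((S_j^z)^2)=c_j^2$. By independence, there are almost surely arbitrarily long intervals on which all angles are arbitrarily small. The second claim follows.

**Part 2.** Purify $\nu|_{\mathcal A_I}$ with two boundary qubits, using the vector $\Psi_I=2^{-1/2}\sum_{k\in\{\uparrow,\downarrow\}}|k\rangle\otimes V_I|k\rangle$. For fixed local $a$ and $I=[-n,n]$ with $n\to\infty$, estimate (6) gives
$$\langle\Psi_I,(x\otimes a\otimes y)\Psi_I\rangle=\operatorname{tr}\big(x^{\mathsf T}E^I_a(y)\big)\longrightarrow\operatorname{tr}(x)\,\nu(a)\operatorname{tr}(y).\tag{8}$$

Let $0\le\phi\le\nu$. By the Schmidt decomposition, $\phi(a)=\langle\Psi_I,(a\otimes M_I)\Psi_I\rangle$ on $\mathcal A_I$ for some $0\le M_I\le1$ acting on the boundary qubits. The $M_I$ are bounded $4\times4$ matrices, so (8) gives $\phi(a)-\nu(a)\operatorname{tr}M_I\to0$. Taking $a=1$ shows that $\operatorname{tr}M_I\to\phi(1)$. Hence $\phi=\phi(1)\nu$, and $\nu$ is pure.

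Let $G_I$ be the range of the density matrix of $\nu|_{\mathcal A_I}$. By (8) with $a=1$, for large $I$ that matrix has exactly four nonzero eigenvalues, each at least $1/5$. Let $h_j$ be the projection onto $G_{\{j,j+1\}}^\perp$. This interaction is covariant and $\nu(h_j)=0$, so
$$G_I\subset K_I:=\bigcap_{j,\,j+1\in I}\ker h_j .$$

We claim that $\dim K_I\le4$. Write $V_j=\sum_t|t\rangle\otimes X_j^t$. Then $G_{\{j,j+1\}}$ consists of the functions $(t,t')\mapsto\operatorname{tr}(yX_{j+1}^{t'}X_j^t)$ with $y\in M_2$. The three matrices $X_j^t$ form a basis of the traceless matrices. So an invertible change of basis at each site replaces them by the Pauli matrices, indexed by $1,2,3$.

An element of $K_I$ then becomes a function on words in $1,2,3$. It changes sign when adjacent distinct letters are swapped, and it is unchanged when an adjacent pair $tt$ is replaced by $11$. It is therefore determined by its values on the four words $1\cdots1\,2^u3^v$ with $u,v\in\{0,1\}$. This proves the claim.

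Thus $K_I=G_I$ for large $I$. A state $\phi$ with all $\phi(h_j)=0$ then has its density matrix on $I$ supported in $G_I$. Hence $\phi\le5\nu$, and $\phi=\nu$ by purity.

Finally, $\langle a\Xi,Ha\Xi\rangle=\sum_j\nu(a^*h_ja)$ for local $a$, so $H\ge h_j$ for every $j$. Any unit vector in $\ker H$ therefore represents $\nu$. By irreducibility it is a multiple of $\Xi$.

**Part 3.** For $\ell\ge3$, choose an interval $I$ of $\ell$ sites on which all angles are below $1/\ell$. Let $M=\sum_{j\in I}(-1)^jS^z_j$. Then $M\Xi\perp\Xi$, and (7) gives
$$\|M\Xi\|^2\ge\ell^2\cos^\ell(2/\ell)\ge\ell^2-2\ell.$$
Since $H\Xi=0$,
$$\langle M\Xi,HM\Xi\rangle=\tfrac12\sum_j\nu\big([M,[g_j,M]]\big)=O(\ell),$$
because only $O(\ell)$ terms are nonzero and each is uniformly bounded. The Rayleigh quotient of $M\Xi$ therefore tends to $0$.

**Part 4.** Time reversal $\Theta$ acts at each site by $a\mapsto U\bar aU^*$, where $U|\pm\rangle=|\mp\rangle$ and $U|0\rangle=-|0\rangle$. Define $u|{\uparrow}\rangle=|{\downarrow}\rangle$ and $u|{\downarrow}\rangle=-|{\uparrow}\rangle$. Each $V_j$ is real and satisfies $(U\otimes u)V_j=V_ju$. Hence $E^I_{\Theta a}(1)=u\,\overline{E^I_a(1)}\,u^*$. Taking traces gives $\nu(\Theta a)=\overline{\nu(a)}$, which is time-reversal invariance.

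Next, $(S^z\otimes1+1\otimes Z/2)V_j=V_jZ/2$. It follows that
$$E^{\{j\}}_{\exp(-i\theta S^z)}(y)=e^{-i\theta Z/2}\,\Phi_j\big(e^{i\theta Z/2}y\big).$$
Put $\eta=\pi/(2L+1)$, and let $W$ be left multiplication by $e^{-i\eta Z}$. Since $\theta_{-L}=0$ and $e^{i\theta_{L+1}Z/2}=-1$,
$$\nu(T_L)=-\operatorname{tr}\big[(\Phi_{-L}W)\cdots(\Phi_LW)1\big].$$

Write $(\Phi_jW)\cdots(\Phi_LW)1=x_j1-iy_jZ$, starting from $(x_{L+1},y_{L+1})=(1,0)$. Then
$$x_j=x_{j+1}\cos\eta-y_{j+1}\sin\eta,\qquad y_j=-q_j\,(x_{j+1}\sin\eta+y_{j+1}\cos\eta).$$
These numbers are real, and $x_j^2+y_j^2\le1$.

Let $R_j=q_j+q_jq_{j+1}+q_jq_{j+1}q_{j+2}+\cdots$, so that $R_j=q_j(1+R_{j+1})$. Downward induction gives $|y_j|\le\eta R_j$. Hence $|x_j-x_{j+1}|\le\eta^2(\tfrac12+R_{j+1})$, and summing over $j$ yields
$$|\nu(T_L)+1|=|1-x_{-L}|\le\frac{\pi^2}{(2L+1)^2}\sum_{j=-L}^{L}\Big(\frac12+R_{j+1}\Big).$$
The sequence $(R_j)$ is stationary with finite mean $\mathbb Eq_0/(1-\mathbb Eq_0)$. By Birkhoff's ergodic theorem, the sum is almost surely $O(L)$. ∎
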